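\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{xspace}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mfts}{\textsc{Minimum Feasible Tileset}\xspace}
\newcommand{\mcip}{\textsc{Minimum Common Integer Partition}\xspace}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}

\title{A $(15/13+\eps)$-approximation for the\\ Minimum Feasible Tileset problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
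The \mfts problem asks for as few pairs of symbols (tiles) as possible from which each of several given sets of symbols (scenarios) can be assembled, using no tile twice. Disser, Kratsch, and Sorge gave a $4/3$-approximation for it. We give a deterministic polynomial-time $(15/13+\eps)$-approximation for every fixed $\eps>0$. The constant $15/13<1.154$ is tight for our algorithm, and any ratio below $17/15$ would improve the best known guarantee for 4-\textsc{Set Packing} on instances with a perfect packing. Our method also lowers the ratio for \mcip of two multisets from $6/5$ to $15/13+\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we train a team of workers in two skills each. The team must be able to staff any one of several jobs, where a job names a set of skills and needs a separate worker for each of them. How small can the team be? Disser, Kratsch, and Sorge~\cite{DKS} formalized this question as follows, with symbols for skills, tiles for workers, and scenarios for jobs.

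\begin{quote}
\mfts\\
\textbf{Input:} A finite set $F$ of symbols and a family $\Sc$ of proper subsets of $F$, the scenarios.\\
\textbf{Problem:} Among the tilesets feasible for every scenario, find one with fewest tiles.
\end{quote}
Here a \emph{tileset} is a multiset of two-element subsets of~$F$, called \emph{tiles}. It is \emph{feasible} for a scenario~$S$ if the symbols of $S$ can be assigned to pairwise different tiles that contain them. As in~\cite{DKS}, we assume that every symbol occurs in some scenario. (Unused symbols can be deleted. If this turns $F$ into a scenario, then one tile per symbol is optimal.)

Call a set of symbols \emph{free} if no scenario contains it. It was shown in~\cite{DKS} that an optimal tileset is obtained by partitioning $F$ into as many free sets as possible and taking a spanning tree on each part. The main result there is a $4/3$-approximation. It fixes a maximum matching of free pairs and then adds free triples greedily.

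\begin{example}\label{ex:intro}
Let $F=\{1,\dots,5\}$, with scenarios $\{1,3,4\}$, $\{1,3,5\}$, $\{1,4,5\}$, and $\{2,4,5\}$. The sets $\{1,2\}$ and $\{3,4,5\}$ are free and yield the optimal tileset $\{1,2\},\{3,4\},\{4,5\}$. However, the pair $\{2,3\}$ on its own is also a maximum matching of free pairs. Once it is fixed, no further free set fits, and we end up with four tiles.
\end{example}

A better algorithm has to be able to revise its choice of small parts. On the other hand, small parts deserve priority: losing a part costs one tile regardless of its size, while the optimum spends fewer tiles on a small part. We balance these two needs by a local search whose weights depend on the sizes of the parts.

\paragraph{Results and Outline.}
We first define the weights and a class of swaps of logarithmic size that can be searched in polynomial time (Section~\ref{sec:swaps}). We then describe how a packing without such swaps intersects any other packing (Section~\ref{sec:structure}). From this we derive our main result, a $(15/13+\eps)$-approximation for \mfts with scenarios of any size (Section~\ref{sec:approx}). It rests on a guarantee for arbitrary set families: up to a small error, the search finds $(15-2k)/13$ sets for every set of size~$k$ in a comparison packing, \emph{simultaneously} for all $k\in\{2,\dots,7\}$. The same guarantee gives the ratio $15/13+\eps$ for \mcip. Finally, we prove that our analysis is tight, and that a ratio below $17/15\approx1.133$ requires progress on 4-\textsc{Set Packing} (Section~\ref{sec:limits}).

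\paragraph{Related Work.}
\mfts is APX-hard~\cite{DKS}, and we know of no published ratio below~$4/3$. The closest problem with the same form of objective is \mcip. For two multisets, Chen et al.~\cite{CLLJ} obtained the ratio $5/4$ and Lin and Tong~\cite{LT} obtained $6/5$, both by means of set packing.

For unweighted $k$-\textsc{Set Packing}, swaps of constant size give the ratio $k/2+\eps$~\cite{HS}. Swaps of logarithmic size go back to Berman and F\"urer~\cite{BF} and Halld\'orsson~\cite{Hal}. Sviridenko and Ward~\cite{SW} and Cygan~\cite{Cyg} showed how to find them by color coding, and this approach gives the ratio $(k+1)/3+\eps$~\cite{Cyg,FY}. Hajiaghayi and Mittal~\cite{HM} recently reached $k/4+\Oh(\sqrt k)$, but to our knowledge $(k+1)/3+\eps$ remains the best bound for the small~$k$ that matter here. Applying that bound separately for every~$k$ does not suffice for our result. If the optimum has parts of sizes $2,3,4,5$ in proportion $3:1:1:1$, it guarantees at most half of the optimal number of parts, which corresponds to the ratio~$5/4$.

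Guiding a local search for set packing by auxiliary weights is an idea of Berman~\cite{Ber}. Neuwohner~\cite{Neu} combined size-dependent weights, a tie-breaking rule, and logarithmic swaps for packing pairs and triples. Two tools in our analysis come directly from earlier work. The decomposition of weights into transfers and residuals, together with its derivation from computation trees, is due to Wang, Yu, and Yu~\cite{WYY}, who use it with constant-size swaps for weighted 3-\textsc{Set Packing}. Lemma~\ref{lem:tree} is a variant of a lemma of Cygan~\cite{Cyg}. Our contributions are the additional constraint that logarithmic swaps impose on this decomposition (Lemma~\ref{lem:structure}(iv)), the choice of weights, and the charging argument.

\paragraph{Preliminaries.}
We write $n=|F|\ge2$ and take logarithms to base two. A \emph{packing} is a family of pairwise disjoint sets. A partition of $F$ is \emph{admissible} if all its parts are free. Note that $F$ is free, that supersets of free sets are free, and that free sets have at least two elements. We use the following two results without proof.

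\begin{lemma}[{\cite[Theorem~1 and Lemma~4]{DKS}}]\label{lem:dks}
If we choose a spanning tree on each part of an admissible partition with $p$ parts, then the $n-p$ edges form a feasible tileset. The minimum size of a feasible tileset is $\opt=n-p^\star$, where $p^\star$ is the largest number of parts in an admissible partition.
\end{lemma}

\begin{lemma}[\cite{AYZ,NSS}]\label{lem:hash}
Given a positive integer $\kappa$, one can construct in deterministic time $2^{\Oh(\kappa)}n^{\Oh(1)}$ a list of colorings $F\to\{1,\dots,\kappa\}$ such that every set of at most $\kappa$ elements is colored injectively by at least one of them.
\end{lemma}

\section{Swaps of logarithmic size}\label{sec:swaps}

In this section we define the moves of our local search. Let $\C$ be any family of subsets of~$F$ with sizes between $2$ and~$7$, and let $\C_6$ consist of its members of size at most~$6$. The local search uses only $\C_6$, with the following weights.
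\[
\begin{array}{c|ccccc}
|q| & 2&3&4&5&6\\\hline
w(q)& 8&6&4&2&1
\end{array}
\]
The weight of a family is the sum of the weights of its members. Every packing has weight at most~$4n$.

Let $A\subseteq\C_6$ be the current packing. For a packing $X\subseteq\C_6$, let $N(X)$ consist of the members of $A$ that intersect a member of~$X$. \emph{Applying} $X$ replaces $A$ by the packing $(A\setminus N(X))\cup X$. This changes the weight by the \emph{gain} $g(X)=w(X)-w(N(X))$. We allow two kinds of moves.

A \emph{tie swap} is a packing $X\subseteq\C_6$ with $g(X)=0$ and $|N(X)|<|X|\le5$.

For a positive integer $c$, a \emph{$c$-layered swap} is a packing $X\subseteq\C_6$ that can be partitioned into possibly empty layers $X_0,\dots,X_m$, with $m\le c\log n$ and $|X_i|\le c$ for all~$i$, such that the \emph{score}
\begin{equation}\label{eq:score}
g(X_0)+\sum_{i=1}^m\Bigl(w(X_i)-w\bigl(N(X_i)\setminus N(X_0\cup X_{i-1})\bigr)\Bigr)
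\end{equation}
is positive. Every member of $N(X)$ is subtracted at least once in~\eqref{eq:score}, so the score is at most~$g(X)$. It equals $g(X)$ if $N(X_i)\cap N(X_j)=\emptyset$ for all $i,j\ge1$ with $|i-j|\ge2$. In particular, every packing of at most $c$ sets with positive gain is a $c$-layered swap.

\begin{lemma}\label{lem:search}
For fixed $c$, we can find a $c$-layered swap, or decide that none exists, in deterministic polynomial time.
\end{lemma}

\begin{proof}
We use color coding as in~\cite{Cyg,SW}. A $c$-layered swap covers at most $\kappa=6c(\lfloor c\log n\rfloor+1)$ elements. We try every coloring from Lemma~\ref{lem:hash} and every choice of~$X_0$. Call a sequence of layers \emph{colorful} if no color occurs twice in its sets. The sets in a colorful sequence form a packing. For each $i\le c\log n$, each choice of~$X_i$, and each set of colors, we compute the largest score of a colorful sequence $X_0,\dots,X_i$ that uses exactly these colors. The $i$th term of the sum in~\eqref{eq:score} depends only on $X_0$, $X_{i-1}$, and~$X_i$, so these values can be computed by dynamic programming over~$i$. There are $n^{\Oh(c)}$ choices for a layer and $2^\kappa=n^{\Oh(c^2)}$ sets of colors. Every $c$-layered swap is colorful under one of the colorings, so we find a positive score if there is one.
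\end{proof}

\section{Graph structure of local optima}\label{sec:structure}

Let $A,Q\subseteq\C_6$ be packings. Their \emph{conflict graph} $G$ is the bipartite graph with sides $A$ and~$Q$ in which $a\in A$ and $q\in Q$ are adjacent if they intersect. A set that belongs to both packings is represented on both sides. We write $N(v)$ for the neighborhood of a vertex~$v$. The degree of a set is at most its size, and hence at most six. The aim of this section is the following lemma.

\begin{lemma}\label{lem:structure}
For every integer $h\ge1$ there is an integer $c=c(h)$ with the following property. If $A$ has no $c$-layered swap, then there are nonnegative integers $s(a)$ for $a\in A$ (\emph{residuals}) and $y(q,a)$ for the edges $qa$ of~$G$ (\emph{transfers}), and all but at most $4n/h$ members of $Q$ can be declared \emph{stable}, such that the following holds with
\[
r(q):=\sum_{a\in N(q)}\bigl(s(a)+y(q,a)\bigr)-w(q).
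\]
\begin{compactenum}[(i)]
\item For every $a\in A$ we have $w(a)=s(a)+\sum_{q\in N(a)}y(q,a)$.
\item Every $q\in Q$ has a neighbor. If $N(q)=\{a\}$, then $y(q,a)=w(q)$.
\item If $q$ is stable and $a\in N(q)$, then $r(q)\ge s(a)$, with equality if $y(q,a)>0$.
\item For $\sigma>0$, call a stable set $q$ a \emph{$\sigma$-link} if $r(q)=\sigma$ and at least two neighbors of $q$ have residual~$\sigma$. There are at most $(1+1/h)\,|\{a\in A: s(a)=\sigma\}|$ such sets.
\end{compactenum}
\end{lemma}

Intuitively, $s(a)$ is the net cost of removing~$a$ when we may refill the space around it with sets from~$Q$, and $y(q,a)$ is the amount recovered through~$q$. A $\sigma$-link earns $\sigma$ once two of its neighbors have been removed at cost $\sigma$ each. Thus a graph of $\sigma$-links with more edges than vertices is profitable.

Parts (i)--(iii) adapt the construction in~\cite{WYY}, and part (iv) is where the layers are needed. The difficulty is that the refillings around different sets may overlap. We prepare for this with two lemmas. The first shows that overlaps do not destroy a profit.

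An \emph{unfolding} is a finite graph whose vertices are copies of vertices of~$G$ and whose edges join copies of adjacent vertices, subject to the following condition. For every edge $qa$ of~$G$, each copy of $q$ is adjacent to exactly one copy of~$a$, and each copy of $a$ is adjacent to at most one copy of~$q$. Its \emph{value} is the total weight of the copies of members of~$Q$ minus the total weight of the copies of members of~$A$.

\begin{lemma}[cf.~\cite{WYY}]\label{lem:project}
If an unfolding has positive value, then there is a family $X\subseteq Q$ with $g(X)>0$ all of whose members have a copy in the unfolding.
\end{lemma}

\begin{proof}
Let $\mu(v)$ be the number of copies of~$v$. The condition above gives $\mu(a)\ge\mu(q)$ for every edge~$qa$. Put $Q_j=\{q\in Q:\mu(q)\ge j\}$ for $j\ge1$. Each $q$ lies in exactly $\mu(q)$ of the families~$Q_j$, and each $a$ lies in at most $\mu(a)$ of the families $N(Q_j)$. Hence $\sum_j g(Q_j)$ is at least the value of the unfolding, and some $Q_j$ has positive gain.
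\end{proof}

The second lemma will confine overlaps to neighboring layers. Its proof follows the tree-growing argument of Cygan~\cite{Cyg}, and we include it because we have to allow loops. A loop contributes two to the degree. In a rooted tree, the \emph{depth} of an edge is the larger of the depths of its ends. A \emph{chord} is an edge outside the tree with both ends in the tree.

\begin{lemma}\label{lem:tree}
For every $\gamma$ there is an integer $\beta\ge4$ with the following property. Let $K$ be a nonempty multigraph with at most $n$ vertices and minimum degree at least three. Suppose that some pairs of its edges \emph{clash}, and that each edge clashes with at most $\gamma$ edges. Then $K$ contains a rooted tree of depth at most $7\log n$ that has at least two chords and at most four edges of each depth, and in which the depths of clashing edges differ by at most~$\beta$.
\end{lemma}

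\begin{proof}
Choose $\beta\ge4$ with $3\gamma(2/3)^{\beta-3}\le1/4$, and let $D=4+\lceil2\log n\rceil\le7\log n$. We grow a tree with levels $L_0,\dots,L_D$, where $L_0$ consists of an arbitrary root. In round $i=0,\dots,D-1$, an edge is \emph{blocked} if it clashes with a tree edge of depth at most $i-\beta$. We let $L_{i+1}$ consist of the vertices outside the tree that are joined to $L_i$ by an unblocked edge, and attach each of them by one such edge. This guarantees the condition on clashing edges.

Suppose that the final tree has at most one chord. Let $\ell_i=|L_i|$, and let $x_i$ be the number of ends of chords in~$L_i$, so that $\sum_ix_i\le2$. Apart from the edges to parents, there are at least $2\ell_i$ ends of edges in $L_i$, and at least three if $i=0$. Each of them belongs to a tree edge leading to $L_{i+1}$, to a chord, or to a blocked edge with only one end in~$L_i$. Therefore
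\[
\ell_1\ge3-x_0\qquad\text{and}\qquad
\ell_{i+1}\ge2\ell_i-x_i-\gamma\sum_{1\le j\le i-\beta}\ell_j\quad\text{for }1\le i<D.
\]
The sum is empty for $i\le4$. Using $\sum_ix_i\le2$, we get $\ell_{i+1}\ge\max\{2^i,2\ell_i-2\}\ge\ell_i$ for $1\le i\le3$. In particular, $\ell_4\ge8$.

We claim that $\ell_{i+1}\ge\frac32\ell_i$ for $4\le i<D$. By induction, $\ell_i\ge8$ and $\ell_j\le(2/3)^{i-j-3}\ell_i$ for $1\le j\le i$. Hence $x_i\le\ell_i/4$, and the last term of the recurrence is at most $3\gamma(2/3)^{\beta-3}\ell_i\le\ell_i/4$. The claim follows. It gives $\ell_D\ge8(3/2)^{2\log n}>n$, a contradiction.

Thus there are two chords. We keep only the paths from the root to their at most four ends.
\end{proof}

We can now construct the transfers and bound the number of links.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
A ball of radius $2h+2$ in $G$ has at most $6^{2h+3}$ vertices. Put $z=(h+1)6^{2h+3}$ and $\gamma=6z^2$, take $\beta$ from Lemma~\ref{lem:tree}, and let $c=4\beta z$. Every $q\in Q$ has a neighbor, since otherwise $\{q\}$ would have positive gain.

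\emph{Transfers.} For the edges $qa$ of $G$, define $y^0(q,a)=0$ and
\begin{equation}\label{eq:rec}
y^{t+1}(q,a)=\max\Bigl\{0,\ w(q)-\sum_{b\in N(q)\setminus\{a\}}\Bigl(w(b)-\sum_{q'\in N(b)\setminus\{q\}}y^t(q',b)\Bigr)\Bigr\}.
\end{equation}
These numbers are integers, and by induction they are nondecreasing in~$t$.

Whenever $y^t(q,a)>0$, we define a rooted tree of copies, the \emph{$t$-branch of $(q,a)$}. Its root is a copy of~$q$, with one child for each $b\in N(q)\setminus\{a\}$. To this copy of $b$ we attach a new $(t-1)$-branch of $(q',b)$ for each $q'\in N(b)\setminus\{q\}$ with $y^{t-1}(q',b)>0$. By induction, the branch has depth at most $2t-1$ and value $y^t(q,a)$. It satisfies the condition for an unfolding, except that the root lacks a neighboring copy of~$a$.

Let $t\le h+1$ and $a\in A$. Attach to one copy of $a$ the $t$-branches of all $(q,a)$ with $y^t(q,a)>0$. This is an unfolding of value $\sum_qy^t(q,a)-w(a)$. It copies only vertices within distance $2h+2$ of~$a$, and there are at most $c$ of these. As $A$ has no $c$-layered swap, Lemma~\ref{lem:project} gives
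\begin{equation}\label{eq:bounded}
\sum_{q\in N(a)}y^t(q,a)\le w(a).
\end{equation}
The sum of $y^{h+1}$ over all edges is therefore at most $w(A)\le4n$. Hence there is a $t\in\{1,\dots,h\}$ for which $y^{t+1}$ and $y^t$ differ on at most $4n/h$ edges. Fix this~$t$, set $y=y^t$, and define $s$ by~(i). The residuals are nonnegative by~\eqref{eq:bounded}, and (ii) holds because $t\ge1$. Declare $q$ stable if $y^{t+1}$ and $y^t$ agree on all edges at~$q$. The term for $b$ in~\eqref{eq:rec} equals $s(b)+y(q,b)$, so for stable $q$ the recurrence reads
\[
y(q,a)=\max\{0,\ y(q,a)+s(a)-r(q)\}.
\]
This implies~(iii).

\emph{A small graph of links.} Fix $\sigma>0$. Let $H$ be the multigraph on the sets of residual $\sigma$ in which each $\sigma$-link is an edge between two of its neighbors of residual~$\sigma$, called its \emph{ends}. Suppose that (iv) fails. Among the subgraphs $H'$ of $H$ with $|E(H')|>(1+1/h)|V(H')|$, take one with fewest vertices. Every nonempty $W\subseteq V(H')$ is incident with more than $(1+1/h)|W|$ edges of~$H'$, since otherwise we could delete~$W$. Thus $H'$ has minimum degree at least two, no component that is a cycle, and no path of $h$ vertices of degree two. Suppressing the vertices of degree two yields a multigraph $K$ of minimum degree at least three. Each edge $e$ of $K$ represents a possibly closed path of at most $h$ edges in~$H'$.

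Let the \emph{zone} of $e$ consist of the vertices of $G$ within distance $2h+2$, measured in~$G$, of a member of $A$ on this path. A zone has at most $z$ vertices. Each member of $A$ lies on at most six of the paths, so each vertex of $G$ lies in at most $6z$ zones. Let two edges of $K$ clash if their zones intersect. Then each edge clashes with at most $\gamma$ edges, and Lemma~\ref{lem:tree} provides a tree $T$ with two chords $e_1,e_2$. Let $J$ be the subgraph of $H'$ represented by $T+e_1+e_2$. It satisfies $|E(J)|=|V(J)|+1$.

\emph{A positive gain.} We build an unfolding from~$J$. Take one copy of every $a\in V(J)$ and of every link $q\in E(J)$, and join each link to its two ends. For every further neighbor $b$ of a link $q\in E(J)$, join the copy of $q$ to a new copy of~$b$. Now consider any copy of a set $a\in A$ created so far, and let $R$ be the family of links adjacent to this copy. Attach to it a new $t$-branch of $(q',a)$ for every $q'\in N(a)\setminus R$ with $y(q',a)>0$. By~(i), the copy and its branches together have value $-s(a)-\sum_{q\in R}y(q,a)$. The result is an unfolding of value
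\begin{align*}
&\sum_{q\in E(J)}\Bigl(w(q)-\sum_{a\in N(q)}y(q,a)-\sum_{\substack{b\in N(q)\\ b\text{ not an end of }q}}s(b)\Bigr)-\sum_{a\in V(J)}s(a)\\
&\qquad=\sum_{q\in E(J)}\bigl(2\sigma-r(q)\bigr)-\sigma|V(J)|\ =\ \sigma\ >\ 0.
\end{align*}
Lemma~\ref{lem:project} yields a family $X\subseteq Q$ with $g(X)>0$ whose members have copies in this unfolding.

\emph{Layers.} Let $q\in X$. Since branches have depth at most $2h-1$, a copy of $q$ and all its neighbors lie within distance $2h+2$ of a single vertex of~$J$. We can therefore choose an edge $e(q)$ of $T+e_1+e_2$ whose zone contains $\{q\}\cup N(q)$. Put $q$ into $X_0$ if $e(q)\in\{e_1,e_2\}$, and into $X_{\lceil d/\beta\rceil}$ if $e(q)$ is a tree edge of depth~$d$. Each layer has at most $4\beta z=c$ sets, and the largest index is at most $7\log n\le c\log n$. If $q\in X_i$ and $q'\in X_j$ with $i,j\ge1$ have a common neighbor, then $e(q)$ and $e(q')$ coincide or clash. Their depths then differ by at most~$\beta$, so $|i-j|\le1$. Hence the score equals $g(X)>0$, and $X$ is a $c$-layered swap. This contradiction proves~(iv).
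\end{proof}

\section{A \texorpdfstring{$(15/13+\eps)$}{(15/13+epsilon)}-approximation for Minimum Feasible Tileset}\label{sec:approx}

Our algorithm applies swaps to a packing of small free sets for as long as it can. It then adds free sets of size seven greedily and turns the packing into a tileset. Algorithm~\ref{alg:main} lists the steps, with $c(h)$ as in Lemma~\ref{lem:structure}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $(F,\Sc)$ of \mfts. The integer $h\ge1$ is fixed.}
\KwOut{A feasible tileset.}
$\C\leftarrow$ all free sets of size at most $7$, and $A\leftarrow\emptyset$.\;
\While{$A$ has a tie swap or a $c(h)$-layered swap $X$}{$A\leftarrow(A\setminus N(X))\cup X$.\;}
$B\leftarrow A$ together with a maximal packing of sets of size $7$ in $\C$ that avoid $\bigcup A$.\;
\eIf{$B=\emptyset$}{$\mathcal P\leftarrow\{F\}$.\;}{$\mathcal P\leftarrow B$, with the symbols of $F\setminus\bigcup B$ added to one member.\;}
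\Return{the edges of a spanning tree on each part of $\mathcal P$.}\;
\SetAlgoRefName{A}
\caption{Local search for feasible tilesets}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, Algorithm~\ref{alg:main} with $h=\lceil7/\eps\rceil$ runs in deterministic polynomial time and returns a feasible tileset with at most $(15/13+\eps)\opt$ tiles.
\end{theorem}

The computation of $B$ makes sense for any family~$\C$, and we deduce Theorem~\ref{thm:main} from the following guarantee.

\begin{theorem}\label{thm:packing}
Let $\C$ be any family of subsets of $F$ with sizes between $2$ and~$7$. For fixed~$h$, the packing $B$ of Algorithm~\ref{alg:main} is computed from $\C$ in polynomial time, and every packing $Q^\star\subseteq\C$ satisfies
\[
\sum_{q\in Q^\star}\bigl(15-2|q|\bigr)\ \le\ 13\,|B|+\frac{45n}{h}.
\]
\end{theorem}

\begin{proof}
Each swap increases the pair $(w(A),|A|)$ lexicographically, so there are $\Oh(n^2)$ iterations. Tie swaps are found by enumeration and layered swaps by Lemma~\ref{lem:search}. This bounds the running time.

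Let $A$ be the final packing of the local search, and apply Lemma~\ref{lem:structure} to $A$ and $Q=Q^\star\cap\C_6$. Below, (i)--(iv) refer to that lemma. Call $15-2|q|$ the \emph{demand} of $q\in Q^\star$. It equals $w(q)+3$ if $|q|\le5$, it equals $w(q)+2$ if $|q|=6$, and it equals $1$ if $|q|=7$. We let each member of $B$ spend at most $13$ units and show that this covers nearly all demands.

\emph{Overloaded sets.} Call $q\in Q$ \emph{private} if it has exactly one neighbor and $|q|\le5$. By~(ii), the transfer to a private set equals its weight, which is even and at least two. Call $a\in A$ \emph{overloaded} if $s(a)=0$ and $a$ has at least two private neighbors.

Let $a$ be overloaded. It has at most $\min\{|a|,w(a)/2\}\le3$ private neighbors. Their total weight is at most $w(a)$ by~(i), and equality would make them a tie swap. As $s(a)=0$, the set $a$ therefore has a further neighbor, not private, with positive transfer. Hence $|a|\ge3$ and $w(a)\ge5$, which forces $|a|=3$ and $w(a)=6$. It follows that $a$ has exactly two private neighbors, both of weight~$2$, and a \emph{third neighbor} $q$ with $y(q,a)=2$. This set $q$ has at least two neighbors, for otherwise (ii) would give $w(q)=2$ and $q$ would be private.

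\emph{Payments.} The \emph{rate} of $a\in A$ is
\[
\pi(a)=\max\bigl\{2,\ \lceil s(a)/2\rceil+1\bigr\}.
\]
Note that $\pi(a)\ge s(a)/2+1$, with equality exactly if $s(a)$ is even and positive. Each $a\in A$ pays
\begin{compactitem}
\item $\pi(a)$ units to every member of $Q^\star$ that it intersects,
\item a further $y(q,a)$ units to every $q\in N(a)$,
\item one further unit to every private neighbor, if $s(a)\le2$, and
\item one unit into a common pool, if $s(a)$ is even and positive.
\end{compactitem}
As the only exception, an overloaded set withholds one unit from its third neighbor. Each member of $B\setminus A$ pays one unit to every member of $Q^\star$ that it intersects. Finally, the pool pays one unit to every $\sigma$-link with even~$\sigma$. By~(iv), the pool is short of at most $|A|/h\le n/h$ units.

\emph{Nobody spends more than $13$ units.} A member of $B\setminus A$ spends at most $7$ units. A set $a\in A$ of size six has weight~$1$, so it has rate~$2$, has no private neighbor, and pays nothing into the pool. It spends at most $6\cdot2+1=13$ units.

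Now let $a\in A$ have size $k\le5$ and $u$ private neighbors. Then $s(a)\le w(a)=12-2k$, and the transfers of $a$ sum to $12-2k-s(a)$. Before withholding, we obtain the following bounds.
\[
\begin{array}{c|c|c|l}
s(a)&k&\pi(a)&\text{spending at most}\\\hline
7,8&2&5&3k+5=11\\
5,6&\le3&4&2k+7\le13\\
3,4&\le4&3&k+9\le13\\
1,2&\le5&2&11+u\\
0&\le5&2&12+u
\end{array}
\]
In the fourth row we have $u\le2$. This is clear for $k=2$, and for $k\ge3$ it follows from $2u\le w(a)-s(a)\le5$. In the last row either $u\le1$, or $a$ is overloaded, in which case $u=2$ and $a$ withholds one unit.

\emph{Demands are met.} By the maximality in the choice of~$B$, every set of size seven in $Q^\star$ intersects a member of $B$ and so receives its demand. Let $q\in Q$ be stable, with neighbors $a_1,\dots,a_m$ of residuals $s_1\ge\dots\ge s_m$, and put $Y=\sum_jy(q,a_j)$. By~(iii) we have $r(q)\ge s_1$, that is,
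\begin{equation}\label{eq:cover}
Y+s_2+\dots+s_m\ \ge\ w(q),
\end{equation}
and equality means that $r(q)=s_1$. We use the first of the following cases that applies.

\emph{Case 1: $q$ is the third neighbor of an overloaded set.} Then $m\ge2$, and (iii) gives $r(q)=0$ and $s_1=\dots=s_m=0$. Thus $Y=w(q)$. In addition to the transfers, $q$ receives one unit from each overloaded neighbor and two units from each other neighbor. This makes at least $w(q)+3$, unless $m=2$ and both neighbors are overloaded. In that event $w(q)=Y=4$. Together with the four private neighbors of $a_1$ and~$a_2$, the set $q$ then forms a packing $X$ of five sets with $N(X)=\{a_1,a_2\}$ and $g(X)=12-12=0$. This is a tie swap, a contradiction.

\emph{Case 2: $m=1$.} Here $Y=w(q)$. If $|q|=6$, then $\pi(a_1)\ge2$ covers the rest of the demand. Otherwise $q$ is private. Either $\pi(a_1)\ge3$, or $s_1\le2$ and $q$ receives $\pi(a_1)=2$ and one further unit.

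\emph{Case 3: $m\ge3$ and $s_3\ge3$.} Three neighbors have rate at least three, so $q$ receives at least nine units. Its demand is at most nine because $|q|\ge3$.

\emph{Case 4: $m\ge2$ and $s_j\le2$ for all $j\ge3$.} Then $\pi(a_j)\ge s_j$ for $j\ge3$, and $q$ receives at least
\[
Y+\pi(a_1)+\pi(a_2)+\sum_{j\ge3}s_j\ \ge\ Y+\frac{s_1+s_2}{2}+2+\sum_{j\ge3}s_j\ \ge\ w(q)+2
\]
units from its neighbors, by~\eqref{eq:cover}. The left-hand side is an integer, so we are done unless equality holds throughout. Equality requires that $s_1=s_2$ is even and positive and that $r(q)=s_1$. Then $q$ is an $s_1$-link and receives the missing unit from the pool.

There are at most $4n/h$ sets in $Q$ that are not stable, and each has demand at most~$11$. The total demand is therefore at most $13|B|+n/h+44n/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\C$ can be listed in polynomial time. The partition $\mathcal P$ is admissible and has at least $|B|$ parts. By Lemma~\ref{lem:dks}, the output is feasible and has at most $n-|B|$ tiles.

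Take an admissible partition with $p^\star=n-\opt$ parts, and let $Q^\star$ consist of its parts of size at most seven. The sum of $15-2|q|$ over all parts $q$ is $15p^\star-2n$, and the parts outside $Q^\star$ contribute negative terms. Theorem~\ref{thm:packing} thus gives $13|B|\ge15p^\star-2n-45n/h$. Every part has at least two symbols, so $n\le2\opt$. Hence
\begin{equation}\label{eq:final}
13\,(n-|B|)\ \le\ 15\,(n-p^\star)+\frac{45n}{h}\ \le\ \Bigl(15+\frac{90}{h}\Bigr)\opt\ \le\ (15+13\eps)\opt,
\end{equation}
as claimed.
\end{proof}

The same calculation applies to \mcip. In this problem we are given two multisets of positive integers with equal sums. We look for a smallest multiset of positive integers that can be obtained from each of them by splitting entries into summands.

\begin{corollary}\label{cor:mcip}
For every fixed $\eps>0$, \mcip on two multisets has a polynomial-time $(15/13+\eps)$-approximation.
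\end{corollary}

\begin{proof}
Let $F$ be the set of all $n$ entries. Call a nonempty subset \emph{balanced} if its entries from the two multisets have the same sum. Balanced sets have at least two elements. Let $p^\star$ be the largest number of parts in a partition of $F$ into balanced sets. We recall why the optimum is $n-p^\star$ (cf.~\cite{CLLJ}). A solution with $\ell$ summands defines a multigraph on $F$ in which each summand joins the two entries it comes from. This graph has at least $n-\ell$ components, all balanced. Conversely, a balanced set of $k$ entries needs at most $k-1$ summands: repeatedly take a positive entry from each multiset and subtract the smaller value from both. Each step exhausts an entry, and the last step exhausts two.

Apply Theorem~\ref{thm:packing} to the balanced sets of size at most seven. The set of entries not covered by $B$ is balanced or empty, so we obtain a solution with at most $n-|B|$ summands. Inequality~\eqref{eq:final} follows as before.
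\end{proof}

\section{Obstacles to smaller ratios}\label{sec:limits}

We now show that a ratio below $15/13$ needs more than a sharper analysis of the local optima, and that a ratio below $17/15$ would have consequences for set packing.

\begin{proposition}\label{prop:tight}
For every $h\ge1$ and $\eta>0$ there are an instance and a sequence of permitted swaps for which Algorithm~\ref{alg:main} returns at least $(15/13-\eta)\opt$ tiles.
\end{proposition}

\begin{proof}
Fix a large integer~$L$, and let $M$ be a sufficiently large multiple of~$3L$. Let $A$ consist of $M$ disjoint sets of size four, arranged in $M/L$ \emph{chains} of $L$ sets each. For any two consecutive sets in a chain, form a \emph{connector} from the second symbol of the earlier set, the first symbol of the later set, and two new symbols. Partition the $2M$ third and fourth symbols uniformly at random into \emph{triples}. Call the members of~$A$, the connectors, and the triples \emph{basic}. The scenarios are all sets of at most seven symbols that contain no basic set.

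We have $n=6M-2M/L$. The connectors and triples form a packing of $5M/3-M/L$ free sets, so $\opt\le13M/3-M/L$. The algorithm may insert the members of $A$ one at a time. If it then finds no swap, we have $B=A$, because every basic set intersects a member of~$A$. The output then has $5M-2M/L$ tiles, which gives the claimed ratio for large~$L$. It remains to choose the triples such that $A$ has no swap.

Let $1\le t=\Oh(\log M)$ and $j=\lceil2t/3\rceil$. Any $j$ given disjoint three-element sets are all triples with probability at most $M^{-2j}$. The probability that some $t$ chains contain $j$ triples is thus at most
\[
\Bigl(\frac{eM}{t}\Bigr)^{t}\Bigl(\frac{e(2Lt)^3}{jM^2}\Bigr)^{j}\ \le\ \Bigl(\frac{C_L\,t}{M}\Bigr)^{t/3},
\]
where $C_L$ depends only on~$L$. The sum of these bounds over $t$ tends to zero as $M$ grows. Hence we can fix the triples such that any $j\ge1$ of them meet more than $3j/2$ chains, for all $j$ up to the maximum size $\Oh(\log M)$ of a swap.

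Suppose that $X$ is a swap. Replace each of its sets by a basic subset, and then discard the members of~$A$. This decreases neither $g(X)$ nor $|X|-|N(X)|$. We obtain a nonempty family $X'$ of $i$ connectors and $j$ triples with $g(X')\ge0$. If $X'$ meets $t$ chains, then $|N(X')|\ge i+t$ and $t>3j/2$. Thus $g(X')\le4i+6j-4(i+t)<0$, a contradiction.
\end{proof}

The second obstacle uses the construction from the APX-hardness proof in~\cite{DKS}.

\begin{proposition}\label{prop:barrier}
Suppose that \mfts has a polynomial-time $\rho$-approximation, and let $\eta>0$. Given a family of four-element subsets of an $n$-element set that contains a packing of $n/4$ sets, we can then find a packing of at least $(4-3\rho-\eta)\,n/4$ sets in polynomial time.
\end{proposition}

\begin{proof}
Let the scenarios be all sets of at most $\lceil4/\eta\rceil$ elements that contain no member of the family. By Lemma~\ref{lem:dks} we have $\opt\le3n/4$, so the approximation returns at most $3\rho n/4$ tiles. The graph with these tiles as edges has at least $n-3\rho n/4$ components that are trees. Such a component has fewer tiles than symbols and is therefore not contained in a scenario. At most $\eta n/4$ components have more than $\lceil4/\eta\rceil$ elements, and every other tree component contains a member of the family.
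\end{proof}

For $\rho<17/15$ and small $\eta$, the fraction $4-3\rho-\eta$ exceeds~$3/5$. We know of no algorithm that beats the fraction $3/5$ approached in~\cite{Cyg,FY}, even on these instances.

\section{Conclusion}\label{sec:conclusion}

We lowered the approximation ratio of \mfts from $4/3$ to $15/13+\eps$ by a local search that handles parts of different sizes together. The algorithm only needs to know which sets of at most seven symbols are free, so it also works when the scenarios are given implicitly by such a test. Its running time is polynomial for fixed~$\eps$, but the exponent grows rapidly as $\eps$ decreases.

It remains open whether the ratio $17/15+\eps$ can be attained. This would follow from a version of Theorem~\ref{thm:packing} that finds $3/(k+1)$ sets for every set of size~$k$ in the comparison packing, for all $k\le8$ at once. Another question is whether similar ratios hold when scenarios are multisets, where Lemma~\ref{lem:dks} no longer applies.

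\end{document}
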